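\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\Pf}{\operatorname{Pf}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of large gap asymptotics for spherical ensembles]{A short proof of the large gap asymptotics of complex and symplectic spherical ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
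We consider the probability that a polar cap contains none of the $n$ eigenvalues of a complex or symplectic induced spherical ensemble. Byun and Park expanded its logarithm up to and including the constant term, with an error $\OO(n^{-1/12})$. We give a short and elementary proof that treats both ensembles at once. It rests on one approximation of the incomplete beta function, which holds for every term of the relevant sum and has a summable error. The same proof reduces the error to $\OO(n^{-1/2})$ and allows real point charges greater than $-1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Spherical ensembles}

Let $\alpha,c>-1$, and write $dA(z)=d^2z/\pi$ and
\[
w(z)=\frac{|z|^{2c}}{(1+|z|^2)^{n+\alpha+c+1}}.
\]
We study the following two probability measures on $\C^n$:
\begin{align}
d\mathbf P_n^{\C}&=\frac1{Z_n^{\C}}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^n w(z_j)\,dA(z_j), \label{Gibbs C}\\
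d\mathbf P_n^{\HH}&=\frac1{Z_n^{\HH}}\prod_{j<k}|z_j-z_k|^2|z_j-\bar z_k|^2\prod_{j=1}^n|z_j-\bar z_j|^2\,w(z_j)^2\,dA(z_j). \label{Gibbs H}
\end{align}
Stereographic projection turns them into Coulomb gases on the sphere, with point charges $\alpha$ and $c$ at the poles. For $\alpha,c\in\mathbb Z_{\ge0}$ they are the eigenvalue distributions of the complex and symplectic induced spherical ensembles, see \cite{Kr09,FF11,BF23}.

\subsection{Main results: large gap probabilities}

For $R>0$, let $\PPP_n^{\C}(R;\alpha,c)$ and $\PPP_n^{\HH}(R;\alpha,c)$ be the probabilities under \eqref{Gibbs C} and \eqref{Gibbs H} that no $z_j$ lies in the disc $\{|z|<R\}$. Throughout the paper,
\[
p=\frac{R^2}{1+R^2},\qquad q=\frac1{1+R^2},\qquad s=1+\alpha+c.
\]
The expansions involve the Riemann zeta function $\zeta$, the Barnes function $G$, and the constants
\begin{align}
\II_1&=\sqrt2\int_{\R}\Big[\log\big(\tfrac12\erfc t\big)+\big(t^2+\log(2\sqrt\pi\,t)\big)\ind_{t>0}\Big]\,dt,\label{I1}\\
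\II_2&=\int_{\R}\Big[\frac{(1+t^2)e^{-t^2}}{\sqrt\pi\erfc t}-\Big(t^3+\frac32t\Big)\ind_{t>0}\Big]\,dt,\label{I2}
\end{align}
where $\erfc t=\frac2{\sqrt\pi}\int_t^\infty e^{-u^2}du$.

\begin{thm}[\textbf{The complex ensemble}]\label{Thm C}
Fix $\alpha,c>-1$ and $R>0$. As $n\to\infty$,
\[
\log\PPP_n^{\C}(R;\alpha,c)=A_1n^2+A_2n\log n+A_3n+A_4\sqrt n+A_5\log n+A_6+\OO(n^{-1/2}),
\]
where
\begin{align*}
A_1&=\frac{p+\log q}2,\qquad A_2=-\frac p2,\qquad A_3=p\Big(s-\frac12\log(2\pi)-\log R\Big)+\alpha\log q,\\
A_4&=\sqrt{pq}\;\II_1,\qquad A_5=\frac{sq}2-\frac16-\frac{\alpha+c^2}2,\\
A_6&=2A_5\log R+\frac{\alpha^2-c^2}2\log q+\Big(\frac12-sp\Big)\frac{\log(2\pi)}2+\frac{s(s-1)}2\,p\\
&\quad-\frac23(q-p)\,\II_2+\frac{1+11q}{12}-\zeta'(-1)+\log G(c+1).
\end{align*}
\end{thm}

\begin{thm}[\textbf{The symplectic ensemble}]\label{Thm H}
Fix $\alpha,c>-1$ and $R>0$. As $n\to\infty$,
\[
\log\PPP_n^{\HH}(R;\alpha,c)=\widehat A_1n^2+\widehat A_2n\log n+\widehat A_3n+\widehat A_4\sqrt n+\widehat A_5\log n+\widehat A_6+\OO(n^{-1/2}),
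\]
where
\begin{align*}
\widehat A_1&=p+\log q,\qquad \widehat A_2=-\frac p2,\qquad \widehat A_3=p\Big(2s-\frac12\log(4\pi)-\log R\Big)+\Big(2\alpha+\frac12\Big)\log q,\\
\widehat A_4&=\sqrt{\frac{pq}2}\;\II_1,\qquad \widehat A_5=\frac{sq}2-\frac5{24}-\frac{\alpha+c}2-c^2,\\
\widehat A_6&=2\widehat A_5\log R+(\alpha-c)\Big(s-\frac12\Big)\log q-(c+sp)\frac{\log(4\pi)}2+\Big(c+\frac14\Big)\log2+s\Big(s-\frac12\Big)p\\
&\quad-\frac13(q-p)\,\II_2+\frac{1+11q}{24}-2\zeta'(-1)+\log\Big(G(c+1)G(c+\tfrac32)\Big).
\end{align*}
\end{thm}

Both expansions are due to Byun and Park \cite{BP24}, who proved them for $\alpha,c\in\mathbb Z_{\ge0}$ with the error $\OO(n^{-1/12})$. The coefficients above are theirs, rewritten in terms of $p$, $q$ and $s$. Our contribution is the proof. The smaller error and the wider range of charges need no additional argument.

\subsection{Related works}

\subsubsection{Large gap probabilities in dimension two}

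Forrester \cite{Fo92} found four terms of the corresponding expansion for the complex Ginibre ensemble, and the symplectic Ginibre ensemble was studied in \cite{APS09}. Charlier \cite{Ch24} reached the constant term for the Mittag-Leffler ensemble. On the sphere, the coefficient $A_1$ for $\alpha=c=0$ goes back to Alishahi and Zamani \cite{AZ15}.

The proof in \cite{BP24} adapts Charlier's method. The logarithm of the gap probability is a sum of $n$ terms, and this sum is cut into six ranges by means of three auxiliary scales. The terms are approximated using Temme's uniform expansion \cite{Te96} in some ranges and separate binomial tail estimates in the others. One then checks that the cut-offs and their fractional parts cancel. The analysis is carried out once for each symmetry class.

More recently, determinantal gases with general radial potentials and hard walls have been treated by Allard, Forrester, Lahiry and Shen \cite{AFLS25} and by Shen and Forrester \cite{SF26}, with an error $o(1)$, and by Noda \cite{No26}, with an error $\OO(n^{-1/12}(\log n)^3)$. The growth condition in \cite{No26} excludes the spherical potential. These works aim at generality in the potential, whereas we make full use of the explicit weight $w$.

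\subsubsection{Tails of the binomial and beta distributions}

It is an old idea to factor a binomial tail into its first term and a ratio, and to compare the ratio with the Gaussian Mills ratio, see Bahadur \cite{Ba60} and McKay \cite{Mc89}. McKay obtains in this way a uniform relative error of the order of the inverse standard deviation. Carter and Pollard \cite{CP04} derive a related estimate for the symmetric binomial law by expanding the beta integral at its endpoint. Proposition~\ref{Prop uniform} below is of the same kind, and on one side of the mean it is the usual one-term Edgeworth expansion. What matters here is that, with one correction term included, the error decays fast enough to be summed over all indices.

\subsection*{Organisation of the paper}
Section~\ref{Sec outline} states the uniform approximation and reduces both theorems to two explicit sums. The approximation is proved in Section~\ref{Sec uniform}, and the sums are evaluated in Section~\ref{Sec sums}.

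\section{Outline of proofs}\label{Sec outline}

The argument has three steps.
\begin{itemize}
\item Each gap probability is the product of the values of one function $F$ along an arithmetic progression, of step $1$ or $2$ (Lemma~\ref{Lem finite}).
\item Up to a summable error, $\log F$ consists of log-gamma terms and two fixed functions of a rescaled variable (Proposition~\ref{Prop uniform}).
\item The log-gamma terms telescope (Lemma~\ref{Lem S1}), and the fixed functions are summed by the midpoint rule (Lemma~\ref{Lem S2}).
\end{itemize}
The only asymptotic formulas that we quote are the following two, valid as $x\to+\infty$, see \cite[Sections 5.11 and 5.17]{NIST}:
\begin{align}
\log\Gamma(x)&=\Big(x-\frac12\Big)\log x-x+\frac12\log(2\pi)+\frac1{12x}+\OO(x^{-3}),\label{Stirling}\\
\log G(x+1)&=\frac{x^2}2\Big(\log x-\frac32\Big)+\frac x2\log(2\pi)-\frac1{12}\log x+\zeta'(-1)+\OO(x^{-2}).\label{Barnes}
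\end{align}

Let $b=1$ in the complex case and $b=2$ in the symplectic case, and write $\PPP_n$ for the corresponding gap probability. Set
\[
N=b(n+s),\qquad a_k=b(k+c+1),
\]
and for $0<a<N$ consider the regularised incomplete beta function
\begin{equation}\label{def F}
F(a)=\frac{\Gamma(N)}{\Gamma(a)\Gamma(N-a)}\int_{R^2}^\infty\frac{t^{a-1}}{(1+t)^N}\,dt.
\end{equation}
The next formula is a standard consequence of rotation invariance and is also the starting point of \cite{BP24}. We include its proof.

\begin{lem}[\textbf{Product formula}]\label{Lem finite}
In both cases, $\PPP_n=\prod_{k=0}^{n-1}F(a_k)$.
\end{lem}

\begin{proof}
Let $\mu$ be the measure $w^b\,dA$ restricted to $\{|z|\ge r\}$, where $r\ge0$, and let $m_k=\int|z|^{2k}d\mu$. The interaction in \eqref{Gibbs C} is the squared modulus of the Vandermonde determinant of $z_1,\dots,z_n$. By Andr\'eief's identity, its integral against $\mu^{\otimes n}$ is
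\[
n!\det\Big[\int z^j\bar z^k\,d\mu\Big]_{j,k=0}^{n-1}=n!\prod_{k=0}^{n-1}m_k.
\]
The interaction in \eqref{Gibbs H} is the Vandermonde determinant of $z_1,\bar z_1,\dots,z_n,\bar z_n$ multiplied by $\prod_j(z_j-\bar z_j)$. By de Bruijn's identity \cite{dB55}, its integral is
\[
n!\Pf\Big[\int(z^j\bar z^k-z^k\bar z^j)(z-\bar z)\,d\mu\Big]_{j,k=0}^{2n-1}=n!\prod_{k=0}^{n-1}2m_{2k+1},
\]
because the entry $(j,k)$ vanishes unless $|j-k|=1$, and the entry $(j,j+1)$ equals $2m_{j+1}$. With $t=|z|^2$, the moment in the $k$-th factor is $\int_{r^2}^\infty t^{a_k-1}(1+t)^{-N}dt$ in both cases. It is finite since $0<a_k<N$. Dividing the result for $r=R$ by the result for $r=0$ gives the lemma.
\end{proof}

From now on $n$ is large, and implied constants depend only on $R$, $\alpha$ and $c$. Put
\begin{equation}\label{def eps}
\eps=\frac1{\sqrt{Npq}},\qquad \delta=\frac{q-p}6\,\eps,\qquad
W(a)=\sqrt{2\pi}\,\eps\,\frac{\Gamma(N)\,p^aq^{N-a}}{\Gamma(a)\Gamma(N-a)}.
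\end{equation}
With $\varphi(y)=e^{-y^2/2}/\sqrt{2\pi}$ and $\Psi(y)=\int_y^\infty\varphi=\frac12\erfc(y/\sqrt2)$, define
\begin{equation}\label{def gh}
g(y)=\log\Psi(y)+\frac{y^2}2\ind_{y>0},\qquad
h(y)=(y^2+2)\frac{\varphi(y)}{\Psi(y)}-(y^3+3y)\ind_{y>0}.
\end{equation}

\begin{prop}[\textbf{Uniform approximation of $F$}]\label{Prop uniform}
Let $y=\eps(Np-a)$. Uniformly for $0<a<N$,
\[
\log F(a)=\ind_{y>0}\log W(a)+g(y)-\delta h(y)+\OO\Big(\frac{\eps^2}{(1+|y|)^4}\Big).
\]
\end{prop}

The points $y_k=\eps(Np-a_k)$ have spacing $b\eps$, so that $\sum_k\eps^2(1+|y_k|)^{-4}=\OO(\eps)$. Hence Lemma~\ref{Lem finite} and Proposition~\ref{Prop uniform} give
\begin{equation}\label{division}
b\log\PPP_n=S_1+S_2+\OO(N^{-1/2}),
\end{equation}
where
\[
S_1=b\sum_{k\ge0:\;a_k<Np}\log W(a_k),\qquad S_2=b\sum_{k=0}^{n-1}\big(g(y_k)-\delta h(y_k)\big).
\]

\section{Uniform approximation of the incomplete beta function}\label{Sec uniform}

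In this section we prove Proposition~\ref{Prop uniform}. We first collect the properties of $g$ and $h$, and then compare the integrand of \eqref{def F} with a Gaussian.

\subsection{Analysis of $g$ and $h$}

For $y\in\R$ let
\[
M_j(y)=\int_0^\infty u^je^{-yu-u^2/2}\,du,\qquad 0\le j\le4.
\]
Thus $M_0=\Psi/\varphi$ is the Mills ratio. Integration by parts gives $M_1=1-yM_0$ and $M_{j+1}=jM_{j-1}-yM_j$ for $j\ge1$, whence
\begin{equation}\label{M3}
M_3(y)=y^2+2-(y^3+3y)M_0(y).
\end{equation}
For $y\ge0$ we therefore have
\begin{equation}\label{gh M}
g(y)=\log\frac{M_0(y)}{\sqrt{2\pi}},\qquad h(y)=\frac{M_3(y)}{M_0(y)},\qquad M_j(y)\asymp(1+y)^{-j-1}.
\end{equation}
In the last relation, the upper bound follows from $e^{-u^2/2}\le e^{1/2-u}$, and the lower bound from restricting the integral to $u\le1/(1+y)$.

\begin{lem}[\textbf{Integrals of $g$ and $h$}]\label{Lem gh}
The functions $g,g',h$ are continuous and piecewise smooth, $g''$ and $h'$ are integrable on $\R$, and $g(y),h(y)=\OO(e^{-|y|})$ for $y\le0$. As $Y\to+\infty$,
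\begin{equation}\label{int gh}
\int_{-\infty}^Yg=\II_1+Y\big(1-\log(\sqrt{2\pi}\,Y)\big)+\frac1Y+\OO(Y^{-3}),\qquad
\int_{-\infty}^Yh=4\II_2+\OO(Y^{-2}).
\end{equation}
\end{lem}

\begin{proof}
The regularity is clear from \eqref{def gh}. For $y<0$ we have $\Psi\ge\frac12$ and $1-\Psi=\OO(\varphi)$, so $g,g'',h,h'$ are all $\OO((1+|y|^3)\varphi(y))$. For $y>0$, the relations \eqref{gh M} and $M_j'=-M_{j+1}$ give
\[
g''=\OO((1+y)^{-2}),\qquad h=\OO((1+y)^{-3}),\qquad h'=\OO((1+y)^{-4}).
\]
The substitution $y=\sqrt2\,t$ in \eqref{I1} and \eqref{I2} shows that
\[
\II_1=\int_{\R}\big[g(y)+\ind_{y>0}\log(\sqrt{2\pi}\,y)\big]\,dy,\qquad 4\II_2=\int_{\R}h(y)\,dy.
\]
Since $e^{-u^2/2}=1-u^2/2+\OO(u^4)$, the first integrand equals $\log(yM_0(y))=-y^{-2}+\OO(y^{-4})$ for large $y$. Removing the integrals over $(Y,\infty)$ yields \eqref{int gh}.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop uniform}}

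Substitute $t=R^2e^{\eps u}$ in \eqref{def F}, and $t=R^2e^{-\eps u}$ in the complementary integral over $(0,R^2)$. Since $R^2=p/q$, we obtain
\begin{equation}\label{Laplace}
F(a)=\frac{W(a)}{\sqrt{2\pi}}\int_0^\infty e^{-yu-V(u)}\,du,\qquad
1-F(a)=\frac{W(a)}{\sqrt{2\pi}}\int_0^\infty e^{yu-V(-u)}\,du,
\end{equation}
where $y=\eps(Np-a)$ and
\[
V(u)=N\log(q+pe^{\eps u})-Np\,\eps u.
\]
The function $V$ does not depend on $a$. This is why a single expansion serves for all terms of the sum.

\begin{lem}[\textbf{Gaussian approximations}]\label{Lem Gauss}
Uniformly for $u\in\R$ and $0<a<N$,
\begin{align}
e^{-V(u)}&=e^{-u^2/2}(1-\delta u^3)+\OO\big(\eps^2u^4e^{-|u|/4}\big),\label{exp V}\\
W(a)&=e^{-y^2/2}\big(1-\delta(y^3+3y)\big)+\OO\big(\eps^2e^{-|y|/4}\big).\label{exp W}
\end{align}
\end{lem}

\begin{proof}
Let $\tau=pe^{\eps u}/(q+pe^{\eps u})\in(0,1)$, so that $\tau(0)=p$ and $\tau'=\eps\tau(1-\tau)$. Then
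\[
V'=N\eps(\tau-p),\qquad V''=\frac{\tau(1-\tau)}{pq},\qquad V'''=\eps(1-2\tau)V'',\qquad V''''=\OO(\eps^2).
\]
Thus $V$ is convex, and by Taylor's theorem
\begin{equation}\label{Taylor V}
V(u)=\frac{u^2}2+\delta u^3+\OO(\eps^2u^4),\qquad u\in\R.
\end{equation}

The function $U(y)=-\log W(a)$ is convex as well, because $\log\Gamma$ is. Note that $a=Np(1-q\eps y)$ and $N-a=Nq(1+p\eps y)$. For $|y|\le1/\eps$ both numbers are of order $N$, so \eqref{Stirling} and the expansion $(1+z)\log(1+z)=z+z^2/2-z^3/6+\OO(z^4)$ give
\begin{equation}\label{Taylor U}
\begin{split}
U(y)&=\Big(a-\frac12\Big)\log(1-q\eps y)+\Big(N-a-\frac12\Big)\log(1+p\eps y)+\OO(\eps^2)\\
&=\frac{y^2}2+\delta(y^3+3y)+\OO\big(\eps^2(1+y^4)\big).
\end{split}
\end{equation}

Let $f$ be either $V$ or $U$. For large $n$ we have $|f(v)-v^2/2|\le\frac1{12}$ on $[-1,1]$, and so $f(\pm1)-f(0)\ge\frac13$. By convexity, $f(v)\ge|v|/3-1$ on the whole domain of $f$. The same bound holds for $v^2/2$. Taylor's theorem for the exponential function then gives
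\[
e^{-f(v)}=e^{-v^2/2}\big(1-r(v)\big)+\OO\big(r(v)^2e^{-|v|/3}\big),\qquad r(v)=f(v)-\frac{v^2}2.
\]
We insert \eqref{Taylor V} and \eqref{Taylor U}, and absorb surplus powers of $|v|$ by passing from $e^{-|v|/3}$ to $e^{-|v|/4}$. This proves \eqref{exp V}, and \eqref{exp W} for $|y|\le1/\eps$. For $|y|>1/\eps$, both $W(a)$ and the main term of \eqref{exp W} are $\OO(e^{-|y|/3})$, and $e^{-|y|/3}\le\eps^2y^2e^{-|y|/3}=\OO(\eps^2e^{-|y|/4})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop uniform}]
Integrating \eqref{exp V} against $e^{-|y|u}$, we get
\begin{equation}\label{half line}
\int_0^\infty e^{-|y|u-V(\pm u)}\,du=M_0(|y|)\mp\delta M_3(|y|)+\OO\big(\eps^2(1+|y|)^{-5}\big).
\end{equation}
If $y>0$, the first formula in \eqref{Laplace}, together with \eqref{half line} and \eqref{gh M}, gives
\[
F(a)=W(a)\,e^{g(y)}\Big(1-\delta h(y)+\OO\big(\eps^2(1+y)^{-4}\big)\Big).
\]
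If $y\le0$, we use the second formula in \eqref{Laplace}. By \eqref{exp W}, \eqref{half line} and \eqref{M3},
\begin{align*}
1-F(a)&=\varphi(y)\Big(M_0(-y)+\delta\big[M_3(-y)-(y^3+3y)M_0(-y)\big]\Big)+\OO(\eps^2e^{-|y|/4})\\
&=1-\Psi(y)+\delta(y^2+2)\varphi(y)+\OO(\eps^2e^{-|y|/4}).
\end{align*}
Since $\Psi(y)\ge\frac12$, this means that
\[
F(a)=e^{g(y)}\Big(1-\delta h(y)+\OO(\eps^2e^{-|y|/4})\Big).
\]
In both cases $\delta^2h(y)^2=\OO(\eps^2(1+|y|)^{-6})$, and the claim follows on taking logarithms.
\end{proof}

\section{Gap probabilities of the complex and symplectic ensembles}\label{Sec sums}

It remains to evaluate the two sums in \eqref{division}. We set
\[
x_0=b\Big(c+\frac12\Big),\qquad \gamma=\frac{2-b^2}{24}.
\]
The points $a_0,a_1,\dots$ are the midpoints of consecutive intervals of length $b$, the first of which starts at $x_0$.

\subsection{Analysis of $S_1$}

For $x>-b/2$ define
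\[
\Lambda(x)=
\begin{cases}
\log G(x+\frac12)+\frac14\log(2\pi)-\zeta'(-1),& b=1,\smallskip\\
2\log\big(G(\frac{x+1}2)G(\frac x2+1)\big)+\big(\frac{x^2}2-\frac7{12}\big)\log2-\frac{x-1}2\log(4\pi)-4\zeta'(-1),& b=2.
\end{cases}
\]
The recursion $G(x+1)=\Gamma(x)G(x)$ and the duplication formula $\Gamma(a)=2^{a-1}\pi^{-1/2}\Gamma(\frac a2)\Gamma(\frac{a+1}2)$ show that
\begin{equation}\label{telescope}
\Lambda(a+\tfrac b2)-\Lambda(a-\tfrac b2)=b\log\Gamma(a),\qquad a>0.
\end{equation}
The additive constants in $\Lambda$ are chosen so that, as $x\to+\infty$,
\begin{equation}\label{def E}
\Lambda(x)=E(x)+\OO(x^{-1}),\qquad E(x)=\frac{x^2}2\Big(\log x-\frac32\Big)-\frac x2\Big(\log\frac x{2\pi}-1\Big)+\gamma\log x.
\end{equation}
Indeed, replacing $x$ by $x-\frac12$ in \eqref{Barnes} gives
\[
\log G(x+\tfrac12)=\frac{x^2}2\Big(\log x-\frac32\Big)-\frac x2\Big(\log\frac x{2\pi}-1\Big)+\frac{\log x}{24}-\frac{\log(2\pi)}4+\zeta'(-1)+\OO(x^{-1}),
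\]
which is \eqref{def E} for $b=1$. For $b=2$, add this formula to \eqref{Barnes} and replace $x$ by $x/2$. By \eqref{Stirling}, we also have
\begin{equation}\label{E prime}
E'(x)=\log\Gamma(x)+\OO(x^{-1}).
\end{equation}

\begin{lem}[\textbf{Asymptotic behaviour of $S_1$}]\label{Lem S1}
As $N\to\infty$,
\begin{align*}
S_1&=\frac p2N^2-pN+\frac{(N-1)(N-2x_0)}2\log q-\Big(\frac{x_0^2-x_0}2+\gamma\Big)\log(NR^2)\\
&\quad-\frac{x_0}2\log(2\pi)+\frac p{12}+\Lambda(x_0)+\OO(N^{-1}).
\end{align*}
\end{lem}

\begin{proof}
By \eqref{def eps}, we have $\log W(a)=\ell(a)-\log\Gamma(a)-\log\Gamma(N-a)$ with the affine function
\[
\ell(a)=\log\Gamma(N)+\frac12\log\frac{2\pi}{Npq}+N\log q+a\log\frac pq.
\]
Let $K$ be the number of terms in $S_1$, and let $x_*=x_0+bK$, so that $|x_*-Np|\le b/2$. The midpoint rule is exact for $\ell$, and the other two terms telescope by \eqref{telescope}. Using \eqref{def E}, we find
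\begin{equation}\label{S1 exact}
\begin{split}
S_1&=\int_{x_0}^{x_*}\ell-\Lambda(x_*)+\Lambda(x_0)-\Lambda(N-x_0)+\Lambda(N-x_*)\\
&=(T-E)(x_*)-T(x_0)+\Lambda(x_0)+\OO(N^{-1}),
\end{split}
\end{equation}
where $T(x)=\int_0^x\ell+E(N-x)-E(N)$.

For bounded $x$ we have $E'(N-x)=\log\Gamma(N)-x\log N+\OO(N^{-1})$. Since $p=R^2q$, it follows that
\[
T'(x)=\frac12\log(2\pi)+(N-1)\log q+\Big(x-\frac12\Big)\log(NR^2)+\OO(N^{-1}).
\]
As $T(0)=0$, we obtain
\begin{equation}\label{T x0}
T(x_0)=\frac{x_0}2\log(2\pi)+x_0(N-1)\log q+\frac{x_0^2-x_0}2\log(NR^2)+\OO(N^{-1}).
\end{equation}

For $|x-Np|\le b/2$, formula \eqref{E prime} gives $(T-E)'(x)=\log W(x)+\OO(N^{-1})$. This is $\OO(N^{-1})$, by \eqref{Taylor U} with $y=\OO(\eps)$. We may therefore replace $x_*$ by $Np$ in the last line of \eqref{S1 exact}, and no fractional part enters the computation. By \eqref{Stirling} and the identities $1+p^2-q^2=1+p-q=2p$,
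\[
\int_0^{Np}\ell=N^2\Big[p(\log N-1)+p\log q+\frac{p^2}2\log\frac pq\Big]-Np\Big[\log\frac N{2\pi}+\frac{\log(pq)}2\Big]+\frac p{12}+\OO(N^{-2})
\]
and
\begin{align*}
E(N)+E(Np)-E(Nq)&=N^2\Big[p\Big(\log N-\frac32\Big)+\frac{p^2\log p-q^2\log q}2\Big]\\
&\quad-N\Big[p\Big(\log\frac N{2\pi}-1\Big)+\frac{p\log p-q\log q}2\Big]+\gamma\log(NR^2).
\end{align*}
The difference of these two expressions is
\[
(T-E)(Np)=\frac p2N^2-pN+\frac{N(N-1)}2\log q-\gamma\log(NR^2)+\frac p{12}+\OO(N^{-2}).
\]
Inserting this and \eqref{T x0} into \eqref{S1 exact} proves the lemma.
\end{proof}

\subsection{Analysis of $S_2$}

\begin{lem}[\textbf{Asymptotic behaviour of $S_2$}]\label{Lem S2}
As $N\to\infty$,
\[
S_2=pN-\frac{pN-x_0}2\log(2\pi NR^2)+\sqrt{Npq}\;\II_1+q-\frac23(q-p)\,\II_2+\OO(N^{-1/2}).
\]
\end{lem}

\begin{proof}
Let $J_k$ be the interval of length $b\eps$ centred at $y_k$. By Taylor's formula with integral remainder,
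\[
\Big|b\eps\,g(y_k)-\int_{J_k}g\Big|\le(b\eps)^2\int_{J_k}|g''|,\qquad
\Big|b\eps\,h(y_k)-\int_{J_k}h\Big|\le b\eps\int_{J_k}|h'|.
\]
The intervals $J_0,\dots,J_{n-1}$ tile an interval with left endpoint $-\sqrt N/R+\OO(\eps)$ and right endpoint
\[
Y=\eps(Np-x_0)=R\sqrt N\Big(1-\frac{x_0}{Np}\Big).
\]
By Lemma~\ref{Lem gh}, the functions $g''$ and $h'$ are integrable, and the left endpoint can be moved to $-\infty$ at a cost that is exponentially small in $\sqrt N$. Hence
\[
S_2=\frac1\eps\int_{-\infty}^Yg-\frac{q-p}6\int_{-\infty}^Yh+\OO(\eps).
\]
The lemma now follows from \eqref{int gh}, because $1/(\eps Y)=q+\OO(N^{-1})$ and
\begin{align*}
\frac Y\eps\big(1-\log(\sqrt{2\pi}\,Y)\big)&=(Np-x_0)\Big(1-\frac12\log(2\pi NR^2)+\frac{x_0}{Np}+\OO(N^{-2})\Big)\\
&=pN-\frac{pN-x_0}2\log(2\pi NR^2)+\OO(N^{-1}).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorems~\ref{Thm C} and~\ref{Thm H}}

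Let $\nu=\frac1b\big(\frac{x_0^2}2-x_0+\gamma\big)$. By \eqref{division} and Lemmas~\ref{Lem S1} and~\ref{Lem S2},
\begin{align*}
b\log\PPP_n&=\frac p2N^2+\frac{(N-1)(N-2x_0)}2\log q-\frac{pN}2\log(2\pi NR^2)+\sqrt{Npq}\;\II_1\\
&\quad-b\nu\log(NR^2)+\frac{1+11q}{12}-\frac23(q-p)\,\II_2+\Lambda(x_0)+\OO(N^{-1/2}).
\end{align*}
We have $N=b(n+s)$, $N-2x_0=b(n+\alpha-c)$ and $\log N=\log(bn)+s/n+\OO(n^{-2})$. Therefore
\begin{equation}\label{final}
\begin{split}
\log\PPP_n&=\frac{bp}2(n+s)^2-\frac{sp}2+\frac b2\Big(n+s-\frac1b\Big)(n+\alpha-c)\log q\\
&\quad-\frac{pn}2\log(2\pi bnR^2)+\sqrt{\frac{npq}b}\;\II_1-\Big(\frac{sp}2+\nu\Big)\log(nR^2)-\frac{sp}2\log(2\pi b)\\
&\quad+\frac{1+11q}{12b}-\frac{2(q-p)}{3b}\,\II_2+\Big(\frac{\Lambda(x_0)}b-\nu\log b\Big)+\OO(n^{-1/2}).
\end{split}
\end{equation}

If $b=1$, then $x_0=c+\frac12$ and $\nu=\frac{c^2-c}2-\frac13$. Thus $-\frac{sp}2-\nu=A_5$, and the last bracket in \eqref{final} equals
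\[
\log G(c+1)+\frac14\log(2\pi)-\zeta'(-1).
\]
If $b=2$, then $x_0=2c+1$ and $\nu=c^2-\frac7{24}$. Thus $-\frac{sp}2-\nu=\widehat A_5$, and the last bracket equals
\[
\log\Big(G(c+1)G(c+\tfrac32)\Big)+\Big(c+\frac14\Big)\log2-\frac c2\log(4\pi)-2\zeta'(-1).
\]
Multiplying out the two quadratics in the first line of \eqref{final} now gives Theorems~\ref{Thm C} and~\ref{Thm H}. \qed

\end{document}
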